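\documentclass{amsart}
\usepackage{amssymb}

\begin{document}

\title[The cold plasma energy inequality]{A short proof of the energy inequality for the cold plasma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Otway's weighted energy inequality for the elliptic-hyperbolic operator $(x-y^2)\partial_x^2+\partial_y^2+\kappa\partial_x.$ An orthogonality relation reduces the problem to $\kappa=1/2,$ where one explicit multiplier produces a sum of squares. The inequality, previously proven for $0\leq\kappa\leq2,$ is obtained for all real $\kappa,$ with a larger weight and an explicit constant independent of $\kappa.$ The existence of distribution solutions follows. \textit{MSC2020}: 35M10, 35B45, 82D10.
\end{abstract}
\maketitle

\section{Introduction}

The equation
\begin{equation}\label{cold}
L_\kappa u\equiv Ku_{xx}+u_{yy}+\kappa u_x=f,\qquad K=x-y^2,
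\end{equation}
models the potential of a wave in cold plasma near a point at which a resonance curve touches a flux line; see \cite{MSW} and the survey \cite{O2}. Here $\kappa$ is a real constant. The equation is elliptic for $K>0$ and hyperbolic for $K<0.$ The two regions are separated by the \emph{sonic} parabola $x=y^2,$ which is tangent to the $y$-axis at the origin.

The basic \emph{a priori} estimate for (\ref{cold}) is due to Otway (\cite{O1}, Theorem 1). It asserts that if $\Omega$ is a bounded domain and $0\leq\kappa\leq2,$ then
\begin{equation}\label{energy}
\left[\iint_\Omega\left(|K|u_x^2+u_y^2\right)dxdy\right]^{1/2}\leq C\|L_\kappa u\|_{L^2(\Omega)}\qquad\forall\,u\in C_0^2(\Omega).
\end{equation}
Unlike the other estimates of \cite{O1}, which we do not consider, it places no condition on the shape of the boundary.

Otway's proof follows the treatment of Tricomi-type equations by Lupo, Morawetz, and Payne \cite{LMP}. It uses the Friedrichs $abc$ method, in which $L_\kappa u$ is integrated against a multiplier $au+bu_x+cu_y.$ The ranges $0\leq\kappa<1$ and $1\leq\kappa\leq2$ receive different multipliers, each defined piecewise on the two sides of the parabola. The four resulting quadratic forms contain cross terms, and are shown to be positive by adjusting small parameters. The account in Sec.\ 3.1 of \cite{O2} retains these cases.

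In Sec.\ 2 we prove (\ref{energy}) without cases or adjustable parameters, using two observations. First, $L_{1/2}u$ is orthogonal to $u_x,$ so that $\|L_\kappa u\|$ is smallest at $\kappa=1/2.$ No other value of $\kappa$ need be estimated. Second, at that value the sonic curve can be ignored: a multiplier with a corner on the line $x=0$ controls the weight $|x|+y^2,$ which dominates $|K|.$ The existence of distribution solutions is derived as a corollary, and Sec.\ 2.1 explains which test functions can be allowed in it.

Several ingredients are borrowed. The conservation law behind the orthogonality, eq.\ (\ref{id1}) below, is the one on which Morawetz's uniqueness method rests; see \cite{MSW} and Sec.\ 2 of \cite{O3}. Multipliers which are only piecewise smooth come from \cite{LMP}, and negative multiples of $u$ and $yu_y$ occur in both multipliers of \cite{O1}. The closest precedent for our coefficient $b$ is in Lemma 3.1 of \cite{O3}, on the Keldysh operator $x\partial_x^2+\partial_y^2+\kappa\partial_x.$ There $b$ is piecewise exponential in $x,$ with a corner on that operator's sonic line $x=0,$ and contains a multiple of $y^2$ which cancels the cross term. What we add is the reduction to $\kappa=1/2$ and the explicit multiplier (\ref{mult}). No result of the cited papers is used in the proofs.

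Throughout, $\Omega$ is any bounded open subset of $\mathbb{R}^2,$ and $R$ is a positive number such that
\[
\rho\equiv|x|+y^2\leq R^2\quad\mbox{on }\Omega.
\]
Functions are real-valued, and $(\,,\,)$ and $\|\cdot\|$ denote the inner product and norm of $L^2(\Omega).$

\section{An inequality yielding distribution solutions}

As in \cite{O1}, let $H^1_0(\Omega;K)$ be the completion of $C_0^\infty(\Omega)$ in the norm given by the left-hand side of (\ref{energy}). Its dual is $H^{-1}(\Omega;K),$ with pairing $\langle\,,\,\rangle.$ We will estimate the larger quantity
\[
E(u)=\iint_\Omega\left(\rho u_x^2+u_y^2\right)dxdy\geq\|u\|^2_{H^1_0(\Omega;K)}.
\]

\bigskip

\textbf{Theorem 1}. \emph{For every $\kappa\in\mathbb{R}$ and every $u\in C_0^2(\Omega),$}
\begin{equation}\label{main}
\frac{E(u)}{8R^2}+\left(\kappa-\tfrac12\right)^2\|u_x\|^2\leq\|L_\kappa u\|^2.
\end{equation}
\emph{In particular, (\ref{energy}) holds with $C=\sqrt8\,R.$}

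\bigskip

\emph{Proof}. Write $P=L_{1/2}$ and $Q=\frac12\left(Ku_x^2-u_y^2\right).$ Since $K_x=1$ and $K_y=-2y,$ the product rule gives
\begin{align}
u_xPu&=Q_x+(u_xu_y)_y,\label{id1}\\
u_yPu&=(Ku_xu_y)_x-Q_y-\tfrac12u_xu_y-yu_x^2,\label{id2}\\
uPu&=\left(Kuu_x-\tfrac14u^2\right)_x+(uu_y)_y-Ku_x^2-u_y^2.\label{id3}
\end{align}
Integrating (\ref{id1}) shows that $(u_x,Pu)=0.$ As $L_\kappa u=Pu+(\kappa-\frac12)u_x,$ it follows that
\[
\|L_\kappa u\|^2=\|Pu\|^2+\left(\kappa-\tfrac12\right)^2\|u_x\|^2.
\]
So it suffices to prove that $E(u)\leq8R^2\|Pu\|^2.$

Define
\begin{equation}\label{mult}
Mu=bu_x-yu_y-\tfrac12u,\qquad b=\tfrac14y^2-|x|.
\end{equation}
The function $b$ is Lipschitz on $\Omega,$ with $b_y=y/2$ and $b_x=-s$ almost everywhere, where $s=\operatorname{sgn}x.$ Multiply (\ref{id1}), (\ref{id2}), and (\ref{id3}) by $b,$ $-y,$ and $-\frac12,$ respectively, and integrate by parts. Because $u$ has compact support there are no boundary terms, and
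\begin{align*}
(bu_x,Pu)&=\iint_\Omega\left(sQ-\tfrac12yu_xu_y\right)dxdy,\\
(-yu_y,Pu)&=\iint_\Omega\left(-Q+\tfrac12yu_xu_y+y^2u_x^2\right)dxdy,\\
\left(-\tfrac12u,Pu\right)&=\iint_\Omega\left(Q+u_y^2\right)dxdy.
\end{align*}
The three integrands add up to $sQ+y^2u_x^2+u_y^2.$ Using $sK=|x|-sy^2,$ we obtain
\begin{equation}\label{lower}
(Mu,Pu)=\iint_\Omega\left[\frac{|x|}{2}u_x^2+\left(1-\frac s2\right)\left(y^2u_x^2+u_y^2\right)\right]dxdy\geq\frac12E(u).
\end{equation}

It remains to bound $Mu.$ One more integration by parts gives $(yu_y,u)=-\frac12\|u\|^2,$ so
\begin{equation}\label{hardy}
\left\|yu_y+\tfrac12u\right\|^2=\|yu_y\|^2-\tfrac14\|u\|^2\leq R^2\|u_y\|^2.
\end{equation}
Also, $|b|\leq\rho\leq R\sqrt\rho.$ Hence
\[
\|Mu\|\leq R\left(\|\sqrt\rho\,u_x\|+\|u_y\|\right)\leq R\sqrt{2E(u)}.
\]
By (\ref{lower}) and the Schwarz inequality, $\frac12E(u)\leq R\sqrt{2E(u)}\,\|Pu\|.$ Thus $E(u)\leq8R^2\|Pu\|^2,$ as required.

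\bigskip

\textbf{Remarks}. \emph{i)} The left-hand side of (\ref{hardy}) is nonnegative, so $\|u\|\leq2R\|u_y\|.$ Consequently a term $u^2$ may be included in the integrand of (\ref{energy}), and its inclusion does not change the space $H^1_0(\Omega;K).$

\medskip

\emph{ii)} For $1\leq\kappa\leq2,$ the proof in \cite{O1} also bounds the unweighted $H^1_0$-norm of $u$ by $C\|L_\kappa u\|.$ Inequality (\ref{main}) does so for every $\kappa\neq1/2.$

\bigskip

The formal adjoint of $L_\kappa$ is $L_\kappa^\ast=L_{2-\kappa}.$ By a \emph{distribution solution} of (\ref{cold}) we mean a function $u\in L^2(\Omega)$ satisfying
\begin{equation}\label{ds}
(u,L_\kappa^\ast\xi)=\langle f,\xi\rangle
\end{equation}
for all $\xi\in C_0^\infty(\Omega).$ The identity then extends by continuity to every $\xi\in H_0^1(\Omega;K)$ which is a limit of functions $\xi_n\in C_0^\infty(\Omega)$ such that $L_\kappa^\ast\xi_n$ converges in $L^2.$

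\bigskip

\textbf{Corollary 2}. \emph{For every $\kappa\in\mathbb{R}$ and every $f\in H^{-1}(\Omega;K),$ eq.\ (\ref{cold}) has a distribution solution with $\|u\|\leq\sqrt8\,R\,\|f\|_{H^{-1}(\Omega;K)}.$}

\bigskip

\emph{Proof}. We use the standard duality argument, as in \cite{LMP} and \cite{O1}. Applying Theorem 1 to $L_{2-\kappa},$ we find that for $\xi\in C_0^\infty(\Omega),$
\[
|\langle f,\xi\rangle|\leq\|f\|_{H^{-1}(\Omega;K)}\|\xi\|_{H^1_0(\Omega;K)}\leq\sqrt8\,R\,\|f\|_{H^{-1}(\Omega;K)}\|L_\kappa^\ast\xi\|.
\]
So $L_\kappa^\ast\xi\mapsto\langle f,\xi\rangle$ is a well-defined, bounded linear functional on a subspace of $L^2(\Omega).$ Extend it to $L^2(\Omega)$ without increasing its norm, and let $u$ be the function which represents the extension.

\subsection{On the class of test functions}

Corollary 2 is what the proof of the corresponding corollary in \cite{O1} establishes for $0\leq\kappa\leq2.$ However, the definition of distribution solution printed there asks for more: it requires (\ref{ds}) for \emph{every} $\xi\in H^1_0(\Omega;K)$ with $L_\kappa^\ast\xi\in L^2(\Omega).$ We have not proven existence in that sense, because in general it is false. The following example satisfies all the hypotheses of \cite{O1}. It has no bearing on the validity of (\ref{energy}).

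\bigskip

\textbf{Proposition 3}. \emph{Let $\kappa=2$ and $f=1.$ There is a bounded, connected, smooth domain $\Omega$ containing the origin, and a function $\xi\in H^1_0(\Omega;K)$ with $L_2^\ast\xi=0,$ such that no $u\in L^2(\Omega)$ satisfies (\ref{ds}).}

\bigskip

\emph{Proof}. Put $q(y)=\frac1{12}y^4-y^2+2$ and
\[
\xi=x^2-xy^2+\tfrac16y^4+2x-1=\left(x+1-\tfrac12y^2\right)^2-q(y).
\]
Then $\xi_{xx}=2$ and $\xi_{yy}=-2K,$ so $L_2^\ast\xi=L_0\xi=0.$ The polynomial $q$ is positive for $|y|<y_0=(6-2\sqrt3)^{1/2}$ and has simple zeros at $\pm y_0.$ Therefore
\[
\Omega=\left\{(x,y)\,:\,|y|<y_0,\ \left|x+1-\tfrac12y^2\right|<\sqrt{q(y)}\right\}
\]
is a bounded, connected domain with smooth boundary. It contains the origin, and hence an arc of the sonic curve. The polynomial $\xi$ is negative in $\Omega$ and vanishes on $\partial\Omega,$ so $\xi\in H_0^1(\Omega)\subset H^1_0(\Omega;K).$ For any $u,$ the left-hand side of (\ref{ds}) is zero, whereas the right-hand side is $\iint_\Omega\xi\,dxdy<0.$

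\end{document}
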